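\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\BMO}{\mathcal{BMO}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title[The Bounded Decomposition Problem]{The Bounded Decomposition Problem for $\mathcal{Q}$-Spaces and Critical Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T$ be a system of smooth homogeneous singular integrals on $\R^n$. We give a condition on its symbol under which every vector field in a $\Q$-space, or in a critical Besov or Triebel-Lizorkin space, becomes bounded after a correction from the range of $\T$, with no loss of regularity. For the critical spaces the condition is also necessary. This settles two problems. First, $\Q_\alpha(\R^n)$ has a Fefferman-Stein decomposition with components in $L^\infty\cap\Q_\alpha$, which answers a question of Ess\'en, Janson, Peng and Xiao. Second, every $k$-form in $\dot W^{s,p}(\R^n)$, $sp=n$, has the same differential as a bounded form in that space, for all $1\le k\le n-1$ and $1<p<\infty$. This question of Bourgain and Brezis had been answered under the restriction $p>n-k$.
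\end{abstract}
\maketitle

\section{Introduction}

Our subject is the removal of the unbounded part of a function at no cost to its smoothness:

\bigskip
\noindent{\bf Question 1.1.} \textit{Let $\X$ be a dilation invariant subspace of $\BMO(\R^n)$ and $\T$ a system of singular integrals. When can every vector field $f\in\X$ be written as $f=Y+\T W$ with $Y\in L^\infty\cap\X$ and $W\in\X$?}
\bigskip

Throughout, $n\ge2$, the fields $f$ and $Y$ take values in $\R^N$, the field $W$ takes values in $\R^{N'}$, and identities in $\BMO$ hold modulo constants. The operator $\T=\T_m$ is given by $\widehat{\T_mW}=m\widehat W$. Its symbol $m$ is a complex $N\times N'$ matrix function which is smooth on $\R^n\setminus\{0\}$, is homogeneous of degree $0$, and satisfies $m(-\xi)=\overline{m(\xi)}$. Such operators are bounded on the Hardy space $H^1$, so they act boundedly and weak$^*$ continuously on $\BMO=(H^1)^*$; see Fefferman-Stein \cite{FS2}.

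The spaces are most easily described together by wavelets. Let $\D_j$ be the family of dyadic cubes $Q=x_Q+[0,\ell(Q))^n$ with $\ell(Q)=2^{-j}$, and let $\D=\bigcup_{j\in\Z}\D_j$. For a function $\psi$ write $\psi_Q(x)=\psi((x-x_Q)/\ell(Q))$. Let $\psi^e$, $1\le e<2^n$, be Meyer's orthonormal wavelets \cite{Me}; they are real Schwartz functions with all moments zero. Put
$$
f^e_Q=|Q|^{-1}\int_{\R^n}f\psi^e_Q\,dx\quad\hbox{and}\quad a_Q(f)=\max_e|f^e_Q|.
$$
For a sequence $a=(a_Q)_{Q\in\D}$ consider the three norms
\begin{align}
\|a\|&=\Big(\sum_{j\in\Z}\Big(\sum_{Q\in\D_j}|a_Q|^p\Big)^{q/p}\Big)^{1/q},&&1\le p<\infty,\ 1<q\le\infty,\label{nB}\\
\|a\|&=\Big\|\Big(\sum_{Q\in\D}\big(|a_Q||Q|^{-1/p}1_Q\big)^q\Big)^{1/q}\Big\|_{L^p},&&1<p<\infty,\ 1<q\le\infty,\label{nF}\\
\|a\|&=\sup_{I\in\D}\Big(\ell(I)^{-\kappa}\sum_{Q\subseteq I}|a_Q|^p\ell(Q)^\kappa\Big)^{1/p},&&1\le p<\infty,\ 0\le\kappa<n.\label{nQ}
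\end{align}
In each case $\X$ consists of the $f\in\BMO$ with $\|f\|_\X=\|a(f)\|<\infty$.

Up to equivalent norms, \eqref{nB} and \eqref{nF} give the critical Besov space $\dot B^{n/p}_{p,q}$ and the critical Triebel-Lizorkin space $\dot F^{n/p}_{p,q}$ (see Frazier-Jawerth-Weiss \cite{FJW}). The Sobolev space $\dot W^{s,p}$ with $sp=n$ is $\dot F^s_{p,2}$ if $s$ is an integer and $\dot F^s_{p,p}$ otherwise. We denote the space given by the Carleson condition \eqref{nQ} by $\Q_{p,\kappa}$. By Ess\'en-Janson-Peng-Xiao \cite{EJPX}, if $0<\alpha<1$ then $\Q_{2,n-2\alpha}$ is the space $\Q_\alpha(\R^n)$ defined by
$$
\sup_{\hbox{\scriptsize cubes }I}\ \ell(I)^{2\alpha-n}\int_I\int_I\frac{|f(x)-f(y)|^2}{|x-y|^{n+2\alpha}}\,dx\,dy<\infty.
$$
This is the Euclidean counterpart of the holomorphic $\Q$-spaces.

For an integer $1\le k\le n$, we say that $m$ satisfies $(C_k)$ if
$$
\begin{gathered}
\hbox{for each }v\in\R^N\setminus\{0\}\hbox{ there is a $k$-dimensional subspace }\Pi\subseteq\R^n\\
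\hbox{such that }m(\xi)^*v\ne0\hbox{ for all }\xi\in\Pi\setminus\{0\}.
\end{gathered}
$$
In particular, $(C_1)$ only says that no nonzero real vector is annihilated by every $m(\xi)^*$.

\begin{theorem}\label{t1}
Consider the assertion that every $f\in\X$ has a decomposition
\begin{equation}\label{dec}
f=Y+\T_mW\quad\hbox{with}\quad\|Y\|_{L^\infty}+\|Y\|_\X+\|W\|_\X\le C\|f\|_\X,
\end{equation}
where $C$ is independent of $f$.
\begin{itemize}
\item[(i)] For $\X=\dot B^{n/p}_{p,q}$ or $\X=\dot F^{n/p}_{p,q}$, the assertion holds if and only if $m$ satisfies $(C_1)$.
\item[(ii)] For $\X=\Q_{p,\kappa}$, the assertion holds if $m$ satisfies $(C_k)$ for some $k>\kappa$.
\end{itemize}
\end{theorem}

Two known problems are special cases of Question 1.1. Part (a) below is the decomposition problem of Ess\'en-Janson-Peng-Xiao \cite[Problem 8.3]{EJPX}. Part (b) goes back to Bourgain-Brezis \cite{BB2}, who proved the case $s=1$; Bousquet-Russ-Wang-Yung \cite{BRWY} answered it when $p>n-k$.

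\bigskip
\noindent{\bf Question 1.2.} \textit{{\rm(a)} Is every function in $\Q_\alpha(\R^n)$ of the form $Y_0+\sum_{j=1}^n\mathsf R_jY_j$, where the $\mathsf R_j$ are the Riesz transforms and $Y_0,\dots,Y_n\in L^\infty\cap\Q_\alpha(\R^n)$?}

\textit{{\rm(b)} Given a $k$-form $f$ with coefficients in $\dot W^{s,p}(\R^n)$, $sp=n$, is there a $k$-form $Y$ with coefficients in $L^\infty\cap\dot W^{s,p}(\R^n)$ such that $dY=df$?}
\bigskip

Both answers are affirmative. On the $\Q$-scale, the second question turns out to have an exact threshold.

\begin{theorem}\label{t2}
Let $\X$ be any of the spaces above, and let $1\le k\le n-1$.
\begin{itemize}
\item[(i)] Every scalar function $g\in\X$ can be written as
$$
g=Y_0+\sum_{j=1}^n\mathsf R_jY_j\quad\hbox{with}\quad\sum_{j=0}^n\big(\|Y_j\|_{L^\infty}+\|Y_j\|_\X\big)\le C\|g\|_\X.
$$
In particular, this is true for $\X=\Q_\alpha(\R^n)$, $0<\alpha<1$.
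\item[(ii)] Let $\X$ be $\dot B^{n/p}_{p,q}$, or $\dot F^{n/p}_{p,q}$, or $\Q_{p,\kappa}$ with $\kappa<k$. Then for every $k$-form $f\in\X$ there is a $k$-form $Y$ with
$$
dY=df\quad\hbox{and}\quad\|Y\|_{L^\infty}+\|Y\|_\X\le C\|f\|_\X.
$$
\item[(iii)] If $p>1$ and $k\le\kappa<n$, then there is a $k$-form $f\in\Q_{p,\kappa}$ for which $dY=df$ has no bounded solution.
\end{itemize}
\end{theorem}

For example, $\operatorname{curl}Y=\operatorname{curl}f$ is solvable in $L^\infty\cap\dot W^{2,3/2}(\R^3)$ for every $f\in\dot W^{2,3/2}(\R^3)$. Also, $\operatorname{div}Y=\operatorname{div}f$ is solvable in $L^\infty\cap\Q_\alpha$ for every $f\in\Q_\alpha$ exactly when $\alpha>1/2$.

One step of our proof resembles the way Xiao \cite{X} estimates products in the holomorphic $\Q$-spaces. On each Carleson box he splits one factor into its value at a single point and a remainder. The remainder is controlled by smoothness, and the logarithmic growth is carried by the frozen value. We apply a similar splitting to the scalar product of a partial sum of $Y$ with the next block of $f$. Only a constant vector can then cause growth, and we aim the correction at that vector.

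Two classical constructions also enter. Corrections adapted to a frozen vector were introduced by Uchiyama \cite{U}, who makes them exactly orthogonal to it. Damping factors and anisotropic majorants are used by Bourgain-Brezis \cite{BB1,BB2}. The new step is Lemma \ref{l3}, which replaces orthogonality by a one-sided bound at a much coarser scale.

Sections 2 and 3 contain the two proofs. We write $A\lesssim B$ if $A\le CB$ with a constant $C$ depending only on $\X$, $m$ and fixed auxiliary functions. Constants that may also depend on the integer $t$ used below are always written $C_t$.

\section{Proof of Theorem \ref{t1}}

We start with sufficiency, treating (i) and (ii) together. Thus $m$ satisfies $(C_k)$, where $k=1$ for the norms \eqref{nB} and \eqref{nF}, and $k>\kappa$ for the norm \eqref{nQ}.

Each of the three norms is monotone in $|a_Q|$, dominates $\sup_Q|a_Q|$, and is lower semicontinuous under entrywise convergence. Let $\D_t(P)$ be the family of dyadic $Q\subseteq P$ with $\ell(Q)=2^{-t}\ell(P)$, and let $\widehat Q$ be the parent of $Q$. For $\nu\in\Z^n$ and $t\ge0$ define
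$$
(\mathsf S_\nu a)_Q=a_{Q+\ell(Q)\nu},\qquad(\mathsf Ua)_Q=a_{\widehat Q},\qquad(\mathsf A_ta)_P=2^{-nt}\sum_{Q\in\D_t(P)}a_Q.
$$
The next lemma contains everything else that we need about the norms.

\begin{lemma}\label{l1}
There are $r\in[1,\infty)$ and $\gamma,\tau>0$ with the following properties.
\begin{itemize}
\item[(i)] $\|\mathsf S_\nu a\|\lesssim(1+|\nu|)^n\|a\|$, $\ \|\mathsf Ua\|\le2^n\|a\|$ and $\|\mathsf A_ta\|\lesssim2^{-\tau t}\|a\|$.
\item[(ii)] Let $a\ge0$ be finitely supported, let $t\ge1$, and put
\begin{equation}\label{defb}
b_P=\Big(2^{-kt}\sum_{Q\in\D_t(P)}a_Q^r\Big)^{1/r}.
\end{equation}
Then there is a finitely supported sequence $c\ge0$ such that
\begin{equation}\label{defc}
b_P\le\sum_{R\in\D,\ R\supseteq P}\Big(\frac{\ell(P)}{\ell(R)}\Big)^\gamma c_R\quad(P\in\D),\qquad\|c\|\lesssim2^{-\tau t}\|a\|.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $a\ge0$ throughout. For \eqref{nB}, $\mathsf S_\nu$ is an isometry and $\|\mathsf Ua\|=2^{n/p}\|a\|$, while Jensen's inequality gives $\|\mathsf A_ta\|\le2^{-nt/p}\|a\|$. In (ii) take $r=p$, $\gamma=1$ and $c=b$; then $\|c\|=2^{-t/p}\|a\|$.

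For \eqref{nQ}, the cubes $Q+\ell(Q)\nu$ with $Q\subseteq I$ lie in $O((1+|\nu|)^n)$ dyadic cubes of the same size as $I$. This gives the bound for $\mathsf S_\nu$. Moreover,
$$
\sum_{Q\subseteq I}a_{\widehat Q}^p\,\ell(Q)^\kappa\le2^{n-\kappa}\sum_{P\subseteq\widehat I}a_P^p\,\ell(P)^\kappa\le2^n\|a\|^p\ell(I)^\kappa,
$$
and Jensen's inequality gives $\|\mathsf A_ta\|\le2^{-(n-\kappa)t/p}\|a\|$. In (ii) take again $r=p$, $\gamma=1$ and $c=b$; then $\|c\|\le2^{-(k-\kappa)t/p}\|a\|$.

For \eqref{nF}, we have $\|\mathsf Ua\|=2^{n/p}\|a\|$. Let $g_j=\sum_{Q\in\D_j}a_Q|Q|^{-1/p}1_Q$, and let $\mathsf M$ be the Hardy-Littlewood maximal operator. On $P\in\D_j$,
$$
(\mathsf S_\nu a)_P|P|^{-1/p}\lesssim(1+|\nu|)^n\mathsf Mg_j,\qquad(\mathsf A_ta)_P|P|^{-1/p}\lesssim2^{-nt/p}\mathsf Mg_{j+t}.
$$
So (i) follows from the boundedness of $\mathsf M$ on $L^p(\ell^q)$ for $1<p<\infty$ and $1<q\le\infty$; see \cite{FS1}.

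To prove (ii) for this norm, choose $r\in[1,p)$ with $\tau=n/p-(n-1)/r>0$. Put $\gamma=n/(2p)$ and $g=\sup_jg_j$. Then $\|g\|_{L^p}\le\|a\|$, and for $x\in P$,
\begin{equation}\label{maxb}
b_P|P|^{-1/p}\le2^{-\tau t}\Big(|P|^{-1}\int_Pg^r\Big)^{1/r}\lesssim2^{-\tau t}\big(\mathsf M(g^r)(x)\big)^{1/r}.
\end{equation}
Call $P$ \emph{leading} if $b_P\ell(P)^{-\gamma}>b_R\ell(R)^{-\gamma}$ for every dyadic $R\supsetneq P$. Let $c_P=b_P$ for leading cubes, and $c_P=0$ otherwise. If $b_P>0$, then among the cubes $R\supseteq P$ that maximize $b_R\ell(R)^{-\gamma}$ there is a largest one, and it is leading. This proves the first part of \eqref{defc}.

If $P$ is the smallest leading cube containing $x$, then every $R\supseteq P$ satisfies
$$
c_R|R|^{-1/p}\le b_R\ell(R)^{-2\gamma}\le\big(\ell(P)/\ell(R)\big)^\gamma\,b_P|P|^{-1/p}.
$$
By \eqref{maxb}, $\sum_{R\ni x}c_R|R|^{-1/p}\lesssim2^{-\tau t}(\mathsf M(g^r)(x))^{1/r}$. Since $r<p$, taking $L^p$-norms proves the second part of \eqref{defc}.
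\end{proof}

We recall from Meyer \cite{Me} that $\|f\|_{\BMO}^2$ is comparable to
$$
\sup_{I\in\D}|I|^{-1}\sum_{Q\subseteq I}a_Q(f)^2|Q|,
$$
that a wavelet series for which this supremum is finite converges weak$^*$ in $\BMO$, and that each $f\in\BMO$ is the sum of its series $\sum f_Q^e\psi_Q^e$. By Lemma \ref{l1} (i), for $a\ge0$,
$$
|I|^{-1}\sum_{Q\subseteq I}a_Q^2|Q|\le\|a\|\sum_{t\ge0}(\mathsf A_ta)_I\lesssim\|a\|^2.
$$
Hence $\|f\|_{\BMO}\lesssim\|f\|_\X$. Since the wavelets belong to $H^1$, the norm $\|\cdot\|_\X$ is lower semicontinuous under weak$^*$ convergence in $\BMO$.

From now on let
$$
\varphi(x)=(1+|x|^2)^{-(2n+1)/2}.
$$
Note that $|\partial^\lambda\varphi|\lesssim\varphi$ for $|\lambda|\le n+1$, that $\varphi(x+x')\lesssim\varphi(x)/\varphi(x')$, and that $\sum_{Q\in\D_j}\varphi_Q\lesssim1$. Our spaces have positive smoothness, so bumps can be summed in them without any cancellation. This is a molecular estimate of Frazier-Jawerth type \cite{FJ}, which we derive from Lemma \ref{l1}.

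\begin{lemma}\label{l2}
Let $b\ge0$ be a finitely supported sequence. If the smooth functions $u^Q$ satisfy $|\partial^\lambda u^Q|\le b_Q\ell(Q)^{-|\lambda|}\varphi_Q$ for $|\lambda|\le n+1$, then $\|\sum_Qu^Q\|_\X\lesssim\|b\|$.
\end{lemma}

\begin{proof}
Suppose $\ell(R)\le\ell(Q)$. The difference between $u^Q(x)$ and its Taylor polynomial of degree $n$ at $x_R$ is at most a constant times
$$
b_Q\big(|x-x_R|/\ell(Q)\big)^{n+1}\varphi_Q(x_R)/\varphi_R(x).
$$
The vanishing moments and the decay of $\psi^e$ therefore give
$$
a_R(u^Q)\lesssim b_Q\big(\ell(R)/\ell(Q)\big)^{n+1}\varphi_Q(x_R).
$$
If instead $\ell(R)>\ell(Q)$, then
$$
a_R(u^Q)\lesssim b_Q|R|^{-1}\int\varphi_Q\varphi_R\,dx\lesssim b_Q\frac{|Q|}{|R|}\varphi_R(x_Q).
$$
Summing over $Q$, we obtain the entrywise bound
$$
a\Big(\sum_Qu^Q\Big)\lesssim\sum_{t\ge0}\sum_{\nu\in\Z^n}(1+|\nu|)^{-2n-1}\big(2^{-(n+1)t}\mathsf U^t\mathsf S_\nu b+\mathsf S_\nu\mathsf A_tb\big).
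$$
By Lemma \ref{l1} (i), the right side has norm $\lesssim\|b\|$.
\end{proof}

We now correct a single block against a frozen vector. It is essential that the constant $C_0$ below does not depend on $t$.

\begin{lemma}\label{l3}
Let $P\in\D$, $t\ge1$ and $v\in\R^N$. Let
$$
F=\sum_{Q\in\D_t(P)}\sum_ef_Q^e\psi_Q^e,\qquad f_Q^e\in\R^N,
$$
and define $b_P$ by \eqref{defb} with $a_Q=\max_e|f_Q^e|$. Then there is a real Schwartz field $W$ such that $Z=F-\T_mW$ satisfies
\begin{gather}
\langle Z,v\rangle\le C_0|v|\,b_P\varphi_P,\label{one}\\
|\partial^\lambda Z|+|\partial^\lambda W|\le C_t\,b_P\,\ell(P)^{-|\lambda|}\varphi_P^2,\qquad|\lambda|\le n+1.\label{two}
\end{gather}
The constants $C_0$ and $C_t$ are independent of $P$, $v$ and $F$, and $C_0$ is independent of $t$.
\end{lemma}

\begin{proof}
It suffices to treat $|v|=1$. Since $\T_m$ commutes with translations and dilations, we may also take $P=[0,1)^n$. Write $b=b_P$ and $\Lambda=2^t$.

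By $(C_k)$, the continuity of $m$ and the compactness of the unit sphere of $\R^N$, there is $\vartheta\in(0,1)$, independent of $v$, such that for a suitable $k$-dimensional subspace $\Pi$ depending on $v$,
\begin{equation}\label{cone}
|m(\xi)^*v|\ge\vartheta\quad\hbox{whenever}\quad\operatorname{dist}(\xi,\Pi)<\vartheta|\xi|.
\end{equation}
Use orthonormal coordinates $x=(y,z)\in\Pi\times\Pi^\perp$, with dual coordinates $\xi=(\eta,\zeta)$. If $k=n$, then $z$ and $\zeta$ are absent.

Let $B=\{|x|\le2\sqrt n\}$. There are $\Lambda^n$ cubes in $\D_t(P)$, and each has $a_Q\le\Lambda^nb$. Hence
\begin{equation}\label{tail}
|F(x)|\lesssim\Lambda^{2n}b\,(\Lambda|x|)^{-2n-1}\lesssim b\varphi(x),\qquad x\notin B.
\end{equation}

Next cut $B$ into the slabs
$$
B_\nu=\{(y,z)\in B:\ \Lambda y\in\nu+[0,1)^k\},\qquad\nu\in\Z^k.
$$
We keep only the nonempty slabs; they have $|\nu|\lesssim\Lambda$, so there are $O(\Lambda^k)$ of them. Put $h_\nu=\sup_{B_\nu}|F|$. Each cube $R$ of side $1/\Lambda$ meets $O(1)$ slabs, and $\sup_R|F|\lesssim\sum_Qa_Q\varphi_Q(x_R)$. Thus Young's inequality on $\Z^n$ gives
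$$
\sum_\nu h_\nu^r\lesssim\sum_{R\in\D_t}\sup_R|F|^r\lesssim\sum_{Q\in\D_t(P)}a_Q^r=\Lambda^kb^r.
$$
By H\"older's inequality,
\begin{equation}\label{mean}
\Lambda^{-k}\sum_\nu h_\nu\lesssim b.
\end{equation}

Fix a radial Schwartz function $\rho\ge0$ such that $\rho\ge1$ on $\{|x|\le3\sqrt n\}$ and $\widehat\rho$ is supported in the unit ball. Fix also a real radial Schwartz function $\theta$ with $\widehat\theta=1$ on $\{|\xi|\le2/\vartheta\}$. Set
$$
H(y,z)=\sum_\nu h_\nu\,\rho(\Lambda y-\nu,z).
$$
Then $H\ge0$ everywhere and $H\ge|F|$ on $B$. Since $|\nu|\lesssim\Lambda$, a change of variables and \eqref{mean} give $\int H/\varphi\lesssim b$. As $|\theta(x-x')|\lesssim\varphi(x)/\varphi(x')$, it follows that
\begin{equation}\label{low}
|H*\theta|\lesssim b\varphi.
\end{equation}

The function $(1-\widehat\theta)\widehat H$ is supported in
$$
\{|\eta|\le\Lambda,\ |\zeta|\le1,\ |\xi|\ge2/\vartheta\},
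$$
which is a compact subset of the open cone in \eqref{cone}. We may therefore define
$$
\widehat W(\xi)=\big(1-\widehat\theta(\xi)\big)\widehat H(\xi)\,\frac{m(\xi)^*v}{|m(\xi)^*v|^2}
$$
in that cone, and $\widehat W=0$ elsewhere. The field $W$ is real because $m(-\xi)=\overline{m(\xi)}$. Both $\widehat W$ and $m\widehat W$ are smooth and supported in $\{2\le|\xi|\le\Lambda+1\}$. By \eqref{cone} and \eqref{mean}, their derivatives up to any fixed order are at most $C_tb$. Each Schwartz seminorm of $F$ is also at most $C_tb$. This proves \eqref{two}.

Finally, $v$ is real, so $v^{T}m(\xi)m(\xi)^*v=|m(\xi)^*v|^2$. Hence $\langle\T_mW,v\rangle=H-H*\theta$, and
$$
\langle Z,v\rangle=\langle F,v\rangle-H+H*\theta\le|F|1_{\R^n\setminus B}+|H*\theta|.
$$
Now \eqref{one} follows from \eqref{tail} and \eqref{low}.
\end{proof}

The corrected blocks are assembled one generation at a time.

\begin{lemma}\label{l4}
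Every finite wavelet sum $f$ can be written as $f=Y+\T_mW+E$, where
$$
\|Y\|_{L^\infty}+\|Y\|_\X+\|W\|_\X\lesssim\|f\|_\X\quad\hbox{and}\quad\|E\|_\X\le\tfrac12\|f\|_\X.
$$
\end{lemma}

\begin{proof}
Three parameters will be chosen independently of $f$, in this order: a large integer $t$, a small $\varepsilon\in(0,1)$, and a small $\delta>0$. By homogeneity we may assume $\|f\|_\X=\delta$.

Let $a=a(f)$, and take $b$ and $c$ from Lemma \ref{l1} (ii). Since $b\le2^{nt}\mathsf A_ta$,
\begin{equation}\label{bc}
\|b\|\le C_t\delta\quad\hbox{and}\quad\|c\|\lesssim2^{-\tau t}\delta.
\end{equation}
Put
$$
\beta_j=\sum_{P\in\D_j}b_P\varphi_P\quad\hbox{and}\quad\sigma_j=\sum_{P\in\D_j}c_P\varphi_P.
$$
Then
\begin{equation}\label{small}
\beta_j\le C_t\delta\quad\hbox{and}\quad|\partial^\lambda\sigma_j|\lesssim\delta\,2^{j|\lambda|},\qquad|\lambda|\le n+1.
\end{equation}
For every dyadic $R$ we have $\sum_{P\in\D_j,\,P\subseteq R}\varphi_P\lesssim\varphi_R$. Indeed, the sum is bounded everywhere, and if $|x-x_R|\ge2\sqrt n\,\ell(R)$ it is at most a constant times $(\ell(R)/\ell(P))^n(\ell(P)/|x-x_R|)^{2n+1}$. So \eqref{defc} gives $\beta_j\lesssim\sum_{i\le j}2^{-\gamma(j-i)}\sigma_i$. Sum this over a range of generations, and use \eqref{small} for the $\sigma_i$ that precede the range. We obtain a constant $C_1$, independent of $t$, such that
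\begin{equation}\label{budget}
\sum_{h=i}^j\beta_h\le C_1\Big(\delta+\sum_{h=i}^j\sigma_h\Big)\qquad\hbox{for all }i\le j.
\end{equation}
Set $C_2=4C_0+3$ and $\omega_j=C_1C_2\sigma_j$. If $\delta$ is small, then $0\le\omega_j\le1$.

\smallskip
\emph{The recursion.} Write $f=\sum_PF^P$, where $F^P$ collects the wavelet terms with $Q\in\D_t(P)$. Choose $j_0$ such that $b$ and $c$ vanish on $\D_j$ for all $j<j_0$, and let $Y_{j_0}=0$. Given $Y_j$, apply Lemma \ref{l3} to each $F^P$, $P\in\D_j$, with the frozen vector
$$
v=Y_j(x_P).
$$
Call the resulting fields $W^P$ and $Z^P$; they vanish when $b_P=0$. Define
\begin{equation}\label{rec}
Z_j=\sum_{P\in\D_j}Z^P\quad\hbox{and}\quad Y_{j+1}=(1-\omega_j)Y_j+Z_j.
\end{equation}
We claim that for all $j\ge j_0$,
\begin{equation}\label{ind}
|Y_j|\le2\quad\hbox{and}\quad|\partial^\lambda Y_j|\le\varepsilon\,2^{j|\lambda|},\qquad1\le|\lambda|\le n+1.
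\end{equation}
This is clear for $j_0$. Assume that it holds for all indices up to $j$.

\smallskip
\emph{The derivatives of $Y_{j+1}$.} By Leibniz's rule, \eqref{two} and \eqref{small},
$$
|\partial^\lambda Y_{j+1}|\le|\partial^\lambda Y_j|+C_t\delta\,2^{j|\lambda|}\le(\varepsilon+C_t\delta)2^{j|\lambda|}\le\varepsilon\,2^{(j+1)|\lambda|}
$$
for $1\le|\lambda|\le n+1$, provided $C_t\delta\le\varepsilon$.

\smallskip
\emph{The size of $Y_{j+1}$.} For $P\in\D_j$ we split
$$
\langle Z^P,Y_j\rangle=\langle Z^P,Y_j(x_P)\rangle+\langle Z^P,Y_j-Y_j(x_P)\rangle.
$$
The first term is at most $2C_0b_P\varphi_P$, by \eqref{one}. For the second, \eqref{ind} gives
$$
|Y_j(x)-Y_j(x_P)|\le\sqrt n\,\varepsilon\,2^j|x-x_P|\le\sqrt n\,\varepsilon/\varphi_P(x).
$$
By \eqref{two}, the second term is therefore at most $b_P\varphi_P$ once $\varepsilon$ is small in terms of $t$. Thus $\langle Z_j,Y_j\rangle\le(2C_0+1)\beta_j$. Also $|Z_j|^2\le C_t\beta_j^2\le\beta_j$ if $\delta$ is small. The same estimates hold at the earlier indices, so squaring \eqref{rec} gives
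\begin{equation}\label{sq}
|Y_{h+1}|^2\le(1-\omega_h)|Y_h|^2+C_2\beta_h,\qquad j_0\le h\le j.
\end{equation}
Fix $x$, and let $i\in[j_0,j]$ be the largest index with $|Y_i(x)|\le1$. At the point $x$, \eqref{sq} yields
$$
|Y_{i+1}|^2\le1-\omega_i+C_2\beta_i,\qquad|Y_{h+1}|^2\le|Y_h|^2-\omega_h+C_2\beta_h\quad(i<h\le j).
$$
Adding these inequalities and using \eqref{budget}, we find
$$
|Y_{j+1}(x)|^2\le1+\sum_{h=i}^j\big(C_2\beta_h(x)-\omega_h(x)\big)\le1+C_1C_2\delta\le4
$$
for small $\delta$. None of the conditions on $\varepsilon$ and $\delta$ involves $j$ or $f$, so \eqref{ind} is proved.

\smallskip
\emph{The error.} Since $b$ and $c$ are finitely supported, $Y_j$ equals a fixed field $Y$ for all large $j$. Put
$$
W=\sum_PW^P\quad\hbox{and}\quad E=\sum_j\omega_jY_j=C_1C_2\sum_j\sum_{P\in\D_j}c_P\varphi_PY_j.
$$
Summing \eqref{rec} gives $Y=\sum_PZ^P-E=f-\T_mW-E$.

By \eqref{ind} and $\varepsilon<1$, we have $|\partial^\lambda(\varphi_PY_j)|\lesssim\ell(P)^{-|\lambda|}\varphi_P$ for $P\in\D_j$ and $|\lambda|\le n+1$. So Lemma \ref{l2} and \eqref{bc} give
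$$
\|E\|_\X\le C_3\,2^{-\tau t}\delta,
$$
where $C_3$ is independent of $t$, $\varepsilon$ and $\delta$. Fix $t$ with $C_32^{-\tau t}\le1/2$, and then fix $\varepsilon$ and $\delta$ as required above. Lemma \ref{l2}, \eqref{two} and \eqref{bc} also give $\|W\|_\X+\|\sum_PZ^P\|_\X\le C_t\delta$. Together with $|Y|\le2=(2/\delta)\|f\|_\X$, this proves the lemma.
\end{proof}

Now let $f\in\X$ be arbitrary. It is the weak$^*$ limit of a sequence of finite partial sums of its wavelet series, and each of these has norm at most $\|f\|_\X$. Apply Lemma \ref{l4} to them. Along a subsequence, the fields $Y$ converge weak$^*$ in $L^\infty$, and the fields $W$ and $E$ converge weak$^*$ in $\BMO$. Since $\T_m$ is weak$^*$ continuous and the norms are lower semicontinuous, the conclusion of Lemma \ref{l4} holds for $f$.

Starting from $E^{(0)}=f$, we can therefore write successively
$$
E^{(i)}=Y^{(i)}+\T_mW^{(i)}+E^{(i+1)},\qquad\|E^{(i)}\|_\X\le2^{-i}\|f\|_\X.
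$$
The series $Y=\sum_iY^{(i)}$ and $W=\sum_iW^{(i)}$ converge in $L^\infty$ and $\BMO$ respectively, and their sums satisfy \eqref{dec}. This completes the proof of sufficiency.

It remains to prove necessity in (i). If $(C_1)$ fails, there is a unit vector $v\in\R^N$ with $m(\xi)^*v=0$ for all $\xi\ne0$. Then $\langle\T_mW,v\rangle$ is constant for every $W\in\BMO$. Applying \eqref{dec} to $f=gv$ would show that every scalar $g\in\X$ is bounded. But let $0\le\chi\in C_c^\infty(\R^n)$ equal $1$ near $0$. The function $g(x)=\sum_{j\ge1}j^{-1}\chi(2^jx)$ is unbounded. By Lemma \ref{l2} and lower semicontinuity it lies in $\X$, because $(1/j)\in\ell^q$ in case \eqref{nB} and $(1/j)\in\ell^p$ in case \eqref{nF}. This contradiction finishes the proof of Theorem \ref{t1}.

\begin{remark}
If $q<\infty$ in Theorem \ref{t1} (i), then $Y$ can be chosen continuous and vanishing at infinity. Indeed, the field $Y$ of Lemma \ref{l4} has these properties, and finite wavelet sums are now dense in $\X$. So the weak$^*$ limit can be replaced by an approximation within $\|f\|_\X/4$, and the iteration runs with ratio $3/4$.
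\end{remark}

\section{Proof of Theorem \ref{t2}}

By separating real and imaginary parts, we may assume that all data are real.

\smallskip
(i) Let $N=N'=n+1$. The operator $(Y_0,\dots,Y_n)\mapsto Y_0+\sum_j\mathsf R_jY_j$ is $\T_\mu$, where $\mu$ is the row
$$
\mu(\xi)=\big(1,-i\xi_1/|\xi|,\dots,-i\xi_n/|\xi|\big).
$$
Since $\mu\mu^*=2$, the matrix $m=\mathrm{Id}-\frac12\mu^*\mu$ is the orthogonal projection onto the kernel of $\mu$. It is a symbol of the kind considered above, and $\T_\mu\T_m=0$.

Suppose that $v$ is real and $m(\xi)^*v=0$ for some $\xi\ne0$. Then $v=c\,(1,i\xi/|\xi|)$ for a complex number $c$. The first coordinate shows that $c$ is real, and the remaining ones then force $c=0$. Hence $m$ satisfies $(C_n)$, and so also $(C_1)$. Since $\kappa<n$ in \eqref{nQ}, Theorem \ref{t1} applies to each of our spaces and gives
$$
(g,0,\dots,0)=Y+\T_mW.
$$
Applying $\T_\mu$ yields the decomposition of $g$, with the stated bound.

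\smallskip
(ii) Identify $\R^N$ and $\R^{N'}$ with the spaces of constant forms of degrees $k$ and $k-1$, and put
$$
m(\xi)w=i|\xi|^{-1}\xi\wedge w.
$$
Then $d\T_mW=0$ for all $W\in\BMO$, because $\xi\wedge\xi=0$. Also $m(\xi)^*v=-i|\xi|^{-1}\iota_\xi v$, where $\iota_\xi$ denotes interior multiplication.

Given a real constant $k$-form $v\ne0$, let $K=\{\xi:\iota_\xi v=0\}$. Expand $v$ using an orthonormal basis of $\R^n$ adapted to $K\oplus K^\perp$. No monomial of $v$ contains a basis vector from $K$, so $\dim K^\perp\ge k$. Any $k$-dimensional subspace of $K^\perp$ verifies $(C_k)$, and hence $(C_1)$ holds too. Theorem \ref{t1} now gives $f=Y+\T_mW$, and therefore $dY=df$.

\smallskip
(iii) Write $x=(y,z)\in\R^k\times\R^{n-k}$. Choose $\chi_1\in C_c^\infty((0,1)^k)$ with integral $1$. Choose $0\le\chi_2\in C_c^\infty(\{|z|<1\})$ equal to $1$ near $0$. Set
$$
h(z)=\sum_{j\ge1}j^{-1}\chi_2(2^jz)\quad\hbox{and}\quad f=\chi_1(y)h(z)\,dy_1\wedge\dots\wedge dy_k.
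$$
The series converges in $L^1$, and $h(z)\to\infty$ as $z\to0$.

A smooth partition of unity splits the $j$-th term of $f$ into functions $u^Q$ as in Lemma \ref{l2}. Here $b_Q\lesssim1/j$, and $Q\in\D_j$ lies within distance $O(2^{-j})$ of the plane $z=0$. A dyadic cube $I$ with $\ell(I)\ge2^{-j}$ contains $O((2^j\ell(I))^k)$ such cubes. Since $\kappa\ge k$ and $p>1$,
$$
\ell(I)^{-\kappa}\sum_{Q\subseteq I}b_Q^p\,\ell(Q)^\kappa\lesssim\sum_{j\ge1,\ 2^j\ell(I)\ge1}j^{-p}\big(2^j\ell(I)\big)^{k-\kappa}\lesssim1.
$$
By Lemma \ref{l2} and lower semicontinuity, $f\in\Q_{p,\kappa}$.

Suppose that $Y$ is bounded and $dY=df$. Let a subscript $\epsilon$ denote convolution with a nonnegative, compactly supported product mollifier at scale $\epsilon$. The form $Y_\epsilon-f_\epsilon$ is smooth and closed. By Stokes' theorem, its integral over the boundary of the $(k+1)$-dimensional cube
$$
\Gamma=\{(y,z):\ y\in[0,1]^k,\ z=(u,0,\dots,0),\ 0\le u\le1\}
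$$
is zero. The form $dy_1\wedge\dots\wedge dy_k$ vanishes on each face where some $y_i$ is constant. For small $\epsilon$, the form $f_\epsilon$ also vanishes on the face $u=1$. Consequently,
$$
h_\epsilon(0)=\Big|\int_{\partial\Gamma}f_\epsilon\Big|=\Big|\int_{\partial\Gamma}Y_\epsilon\Big|\le2(k+1)\|Y\|_{L^\infty}.
$$
The left side tends to infinity as $\epsilon\to0$. This contradiction completes the proof of Theorem \ref{t2}.

\begin{remark}
For $\BMO$ itself, the decomposition in Theorem \ref{t2} (i) is due to Fefferman-Stein \cite{FS2}, and Uchiyama \cite{U} proved it constructively. For the $\Q$-spaces on the circle it was obtained by Nicolau-Xiao \cite{NX} through the $\bar\partial$-equation. In higher dimensions, Yang-Qian-Li \cite{YQL} found a decomposition of $\Q_\alpha(\R^n)$ in which $L^\infty$ is replaced by an auxiliary space defined by wavelets. Theorem \ref{t2} (i) gives components in $L^\infty$ itself.

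For $\dot W^{1,n}$, Theorem \ref{t2} (ii) is the theorem of Bourgain-Brezis; see \cite{BB1} for $k=n-1$ and \cite{BB2} for all $k$. The case $k=n-1$ was treated in $\dot W^{n/2,2}$ by Maz'ya \cite{Ma}, and in a range of Triebel-Lizorkin spaces by Bousquet-Mironescu-Russ \cite{BMR}. The most general earlier result known to us is that of Bousquet-Russ-Wang-Yung \cite{BRWY}, which covers $\dot F^{n/p}_{p,q}$ with $1<p,q<\infty$ and $p>n-k$. Their restriction comes from approximating each coefficient separately in $n-k$ prescribed directions. It does not arise here, because the directions in Lemma \ref{l3} follow the frozen value of the whole field.

Theorem \ref{t1} (i) also covers the operators of Van Schaftingen \cite{VS2}. Let $A(D)$ be a homogeneous differential operator with real constant coefficients whose symbol $A(\xi)$ is injective for $\xi\ne0$. Take for $m(\xi)$ the orthogonal projection onto the orthogonal complement of the range of $A(\xi)$. Then $(C_1)$ is his canceling condition $\bigcap_{\xi\ne0}\operatorname{ran}A(\xi)=\{0\}$. Under this condition, $A(D)^*Y=A(D)^*f$ is solvable in $L^\infty\cap\X$ for every $f$ in each of the critical spaces $\X$. If one asks only for $Y\in L^\infty$, statements of this kind are dual to the limiting Sobolev inequalities of Van Schaftingen \cite{VS1,VS2} and Stolyarov \cite{St}; what Theorem \ref{t1} adds to them is that $Y$ stays in $\X$.

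Finally, conditions on $k$-planes similar to $(C_k)$ occur in the dimension estimates for measures of Roginskaya-Wojciechowski \cite{RW} and Arroyo-Rabasa, De Philippis, Hirsch and Rindler \cite{ADHR}. Theorem \ref{t2} (iii) shows that, for $p>1$, the inequality $k>\kappa$ in Theorem \ref{t1} (ii) cannot be weakened to $k\ge\kappa$. We do not claim that the hypothesis of Theorem \ref{t1} (ii) is necessary for each individual symbol.
\end{remark}

\end{document}
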